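\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\mz{\mathbb{Z}}
\def\mr{\mathbb{R}}
\def\ep{\varepsilon}
\def\V{\mathrm{Var}}
\def\Wc{\mathcal{W}_N}
\def\Was{\mathrm{Was}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}

\title{Gaussian fluctuations of the renormalized energy\\ of the $\beta$-sine processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Borodin and Serfaty that the renormalized energy of the $\beta$-sine process in a window of length $N$ satisfies a central limit theorem, with explicit mean and variance, for every $\beta>0$. We also find the exact order of the error: it is $N^{-1/2}\log^2N$ in every Wasserstein distance of order less than $2$. The proof couples the gaps in the window with those of a circular ensemble of $N$ particles, using a local ordering property of Dyson Brownian motion.
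\end{abstract}

\noindent{\bf keywords:} renormalized energy, sine processes, circular ensembles, central limit theorem, Dyson Brownian motion.

\tableofcontents

\section{Introduction}

This paper determines how the renormalized energy of the $\beta$-sine process fluctuates. For a locally finite set $\{a_i\}\subset\mr$ and an integer $N\ge2$, Borodin and Serfaty \cite{BS} defined
$$\Wc=-\frac1N\sum_{i\ne j,\ a_i,a_j\in[0,N]}\log\left|2\sin\frac{\pi(a_i-a_j)}N\right|+\log N .$$
This is the logarithmic energy per unit length of the points in $[0,N]$, once that window is closed up into a circle.

The circular $\beta$-ensemble is the law of $n$ points on the unit circle with density proportional to $\prod_{i<j}|z_i-z_j|^\beta$. Rescaled to density one, it converges in law, for the vague topology, to a simple stationary point process on $\mr$, the $\beta$-sine process \cite{KS,VV1,Na}.

For $\beta=1,2,4$, where the correlation functions are explicit, $\lim\E\Wc$ is computed in \cite{BS}, and $\V(\Wc)$ is shown to tend to $0$. Following an idea of Forrester, it is also observed there that the energy per particle of the whole circular ensemble is asymptotically Gaussian, with mean $u(\beta)$ and variance $v(\beta)/N$, where
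$$u(\beta)=\Psi\Big(1+\frac\beta2\Big)-\log\frac\beta2,\qquad v(\beta)=\frac2\beta-\Psi'\Big(1+\frac\beta2\Big),\qquad \Psi=\frac{\Gamma'}{\Gamma}.$$
The same behavior is conjectured in \cite[Section 1]{BS} for $\Wc$ on the $\beta$-sine process, for all $\beta>0$.

Write $\Was_q(X,Y)$ for the infimum of $\|X-Y\|_{L^q}$ over all couplings. We prove the following for every $\beta>0$.
\begin{itemize}
\item The conjecture holds (Theorem \ref{th4}). The variable $Z_N=\sqrt{N/v(\beta)}\,(\Wc-u(\beta))$ converges in law, with all its moments, to a standard Gaussian $Z$. Moreover $N\,\V(\Wc)=v(\beta)+O(N^{-1/2+\ep})$ for every $\ep>0$.
\item The rate is determined up to constants (Theorem \ref{th4}). For $1\le q<2$ and $N$ large,
$$c\,\frac{\log^2N}{\sqrt N}\le\Was_q(Z_N,Z)\le C\,\frac{\log^2N}{\sqrt N}.$$
\item The expectation has an explicit second term (Theorem \ref{th3}):
$$\E\Wc=u(\beta)+\frac{\log^2N}{\pi^2\beta N}+O\Big(\frac{\log N}N\Big).$$
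\item Any $N$ consecutive gaps of a circular ensemble of arbitrary size $M\ge N$ can be coupled with the gaps of the ensemble of size $N$. The logarithm of the ratio of two coupled gaps is $O(\sqrt{\log d}/d)$ in $L^2$, at distance $d$ from the ends (Theorem \ref{th1}).
\end{itemize}
We do not treat the planar processes of \cite{BS}.

To our knowledge the conjecture was open for every $\beta$. Central limit theorems were known for the total energy of finite ensembles \cite{Po,BMSS}, and for smooth linear statistics and the counting function of the sine processes \cite{Le,La,FTW}. The variational theory of \cite{LS,EHL} concerns the energy at leading order, and long-range correlations are studied in \cite{DM}. The coupling of Valk\'o and Vir\'ag \cite{VV2} matches $N^{1/4-\ep}$ of the $N$ circular points, whereas the energy requires all of them.

The closest work is that of Assiotis \cite{As}, who compares a window of an infinite log-gas with a circular ensemble having the same number of points. He obtains relative entropy $o(N)$, hence an error $o(1)$ per gap. The function $\Phi$ used below, and an error $O(\log^2N)$ for closing a circular configuration's window into a circle, also appear there. For the central limit theorem the average error per gap must be $o(N^{-1/2})$.

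We reach this precision by driving several Dyson Brownian motions with the same noise, a device from the theory of universality \cite{BEYY,Bo}. Tsai \cite{Ts} showed that such a coupling preserves the order between two sequences of gaps. Our main step is that it also \emph{creates} this order locally, between systems whose mean spacings differ by a large multiple of $\sqrt{\log d}/d$, even if they share their noise on only about $2d$ particles. The gaps of a large ensemble are then pinched between those of two dilations of a small one, and the two dilations can be compared directly. Our static estimates come from convexity of the energy, which is used in a similar spirit in \cite{BEY,EHL,Jo}.

Section \ref{sec2} contains definitions and preliminary estimates. Gaps are compared in Section \ref{sec3} and energies in Section \ref{sec4}. Section \ref{sec5} computes the expectation, and Section \ref{sec6} treats the variance and the central limit theorem.

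\section{Definitions and preliminary estimates}\label{sec2}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Constants $c,C$ depend only on $\beta$ and on the exponents in use. A bound involving $C_p$ is claimed for every finite $p\ge1$ unless stated otherwise.

\subsection{Periodic configurations and their energy}

A \emph{configuration of period $n\ge2$ and spacing $\lambda$} is an increasing sequence $(x_a)_{a\in\mz}$ with $x_{a+n}=x_a+\lambda n$. We set
$$g_i=x_{i+1}-x_i,\qquad \xi_a=x_a-\lambda a,\qquad x_{ab}=x_b-x_a,\qquad s_{ab}=\frac{x_{ab}}{\lambda(b-a)},$$
and $\Phi(s)=s-1-\log s\ge0$. The energy of $x$ is
\begin{equation}\label{H}
H(x)=-\sum_{1\le a\ne b\le n}\log\left|2\sin\frac{\pi x_{ab}}{\lambda n}\right|+n\log n=2\sum_{a=1}^n\sum_{b>a}\Phi(s_{ab}).
\end{equation}
To check the second equality, note that the first expression vanishes on a lattice. Subtracting this value and using the product formula for the sine gives $-2\sum_{k\ge1}\sum_{a=1}^n\log s_{a,a+k}$. Finally $\sum_{a=1}^n(s_{a,a+k}-1)=0$ for each $k$.

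Let $P_n$ be the law with density proportional to $e^{-\beta H/2}$ on the gaps of configurations of period $n$ and spacing $1$. It is the circular ensemble seen from one of its points, and it is invariant under shifts of the labels. In particular $\E s_{ab}=1$. We denote by $H_n$ the variable $H$ under $P_n$.

Let $P_n^*=g_0\cdot P_n$. If the gaps have law $P_n^*$ and $x_0=-Ug_0$, with $U$ independent and uniform on $[0,1]$, then $\{x_a\}$ is the stationary lift to $\mr$ of the circular ensemble. This is the Palm inversion formula.

\subsection{Estimates from convexity}

By \eqref{H}, the Hessian of $\beta H/2$ is $\beta\sum_{a=1}^n\sum_{b>a}(dx_{ab})^2/x_{ab}^2$. Let $F$ be a function of the gaps with $dF=\sum c_{ab}\,dx_{ab}$, each pair occurring at most twice modulo $n$. Put $\Sigma^2=\sum c_{ab}^2x_{ab}^2$. The Brascamp--Lieb inequality \cite{BL} bounds the variance under a density $e^{-V}$, with $V$ strictly convex, by $\E\langle\nabla F,(\nabla^2V)^{-1}\nabla F\rangle$. With Cauchy--Schwarz it gives
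\begin{equation}\label{BL}
\V(F)\le C\,\E\Sigma^2 .
\end{equation}
This also holds after restricting $P_n$ to a convex set and multiplying it by the exponential of a linear function. Applying \eqref{BL} to $|F-\E F|^{p/2}$ and using H\"older's inequality, we obtain by induction
\begin{equation}\label{BLp}
\|F-\E F\|_p\le C_p\|\Sigma\|_p,\qquad p=2,4,8,\dots
\end{equation}

\begin{lem}\label{static}
The following hold under $P_n$, uniformly in $n$.
\begin{enumerate}
\item[(i)] $\E s_{ab}^{\,p}\le C_p$ for every real $p>-1-\beta$.
\item[(ii)] $\|\xi_b-\xi_a\|_p\le C_p\sqrt{\log(2+|b-a|)}$.
\item[(iii)] Let $z\in\mz$ and $1\le r\le n$. Let $\phi_i\to0$ as $|i|\to\infty$, with $|\phi_i-\phi_{i-1}|\le r^{-1}(1+|i-z|/r)^{-3}$. Then
$$\P\Big(\Big|\sum_i\phi_i(g_i-1)\Big|>t\Big)\le Ce^{-ct^2}+C_pr^{-p}.$$
\item[(iv)] There is $\eta>0$ such that, among $h\le n$ given consecutive gaps, fewer than $h/4$ are below $4\eta$, except with probability $C_ph^{-p}$.
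\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{H}, the density of $P_n$ divided by $g_1^\beta$ is log-concave. Let $f$ be the density of $g_1$, and let $\gamma(t)\propto t^\beta e^{-(1+\beta)t}$ be the Gamma density with mean $1$. By Pr\'ekopa's theorem $f/\gamma$ is log-concave. Since $f$ and $\gamma$ have the same mass and mean, $f-\gamma$ has the sign pattern $-,+,-$. For convex $\varphi$, subtract the affine function that agrees with $\varphi$ at the two sign changes. This shows $\int\varphi f\le\int\varphi\gamma$. The claim follows for $g_1$, and for $s_{ab}$ by Jensen's inequality.

(ii) Write $\xi_b-\xi_a=\sum_{j=1}^n\psi_j\xi_j$. Let $f$ be a periodic solution of $\sum_{l\ne j}(f_j-f_l)/(j-l)^2=\psi_j$. We may take $c_{jl}=(f_l-f_j)/(l-j)^2$ for $1\le j\le n$, $l>j$. By (i), $\|\Sigma\|_p^2\le C_p\sum_{j=1}^n\psi_jf_j$. The operator acting on $f$ has Fourier multiplier $\pi|\vartheta|-\vartheta^2/2\ge\pi|\vartheta|/2$ on $[-\pi,\pi]$. Summing over $\vartheta\in(2\pi\mz/n)\cap(-\pi,\pi]$, we get
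$$\sum_j\psi_jf_j\le\frac Cn\sum_{\vartheta\ne0}\frac{|e^{\mathrm i(b-a)\vartheta}-1|^2}{|\vartheta|}\le C\log(2+|b-a|).$$
Now apply \eqref{BLp}.

(iii) Call the sum $X$. Summing by parts and periodizing gives $X=\sum\psi_a\xi_a$ over one period centered at $z$, with $\sum\psi_a=0$ and $|\psi_a|\le Cr^{-1}(1+|a-z|/r)^{-3}$. Let $I$ consist of the $\lceil r\rceil$ indices of this period closest to $z$. Then $X=|I|^{-1}\sum_a\sum_{b\in I}\psi_a(\xi_a-\xi_b)$, and (i) and \eqref{BL} give $\|X\|_2\le C$.

Let $\mathcal C$ be the convex set on which $x_{z-j,z+j}\le4j$ for all $j\ge r$. By (ii), $\P(\mathcal C^c)\le C_pr^{-p}$. We may assume this is at most $1/2$, so that $|\E(X\mid\mathcal C)|\le C$. On $\mathcal C$ we have
$$\Sigma^2\le\frac Cr\sum_a\psi_a^2(r+|a-z|)^2\le C.$$
By \eqref{BL} for the tilted measures, $t\mapsto\log\E(e^{tX}\mid\mathcal C)$ has second derivative at most $C$. The claim follows.

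(iv) Let $F=\sum\log_+(1/g_i)$ over the $h$ gaps. Then $\Sigma^2\le h$, and $\E F\le C'h$ by (i). By \eqref{BLp}, $F\le(C'+1)h$ except with probability $C_ph^{-p}$. Choose $\eta$ with $\frac14\log\frac1{4\eta}>C'+1$.
\end{proof}

We will also use the elementary bound
\begin{equation}\label{Phi}
\Phi(s)\le C(s-1)^2+C(s-1)^4\log_+(1/s).
\end{equation}
Together with (i) and (ii), it gives for $k=b-a\ge1$
\begin{equation}\label{sk}
\|(s_{ab}-1)^2\|_p+\|\Phi(s_{ab})\|_p\le C_p\frac{\log(2+k)}{k^2}.
\end{equation}

\subsection{Dyson Brownian motion}

Let $B_1,\dots,B_n$ be independent Brownian motions, extended periodically. On configurations of period $n$ and spacing $\lambda$, consider
\begin{equation}\label{DBM}
dx_a=\sqrt{2/\beta}\,dB_a+\sum_{b\ne a}\frac{dt}{x_a-x_b},
\end{equation}
where the sum is taken symmetrically about $a$. For every $\beta>0$, this equation has a unique strong solution in the closure of the set of configurations, with locally integrable drift and no boundary term \cite{CL}. It is the gradient diffusion of the convex potential $H/2$. Hence its gap process is reversible with respect to $P_n$ dilated by $\lambda$; see \cite{ASZ} for the general theory.

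We call a solution \emph{stationary} if its gaps start from this law. Its gaps are then all positive at almost every time. From now on $\lambda\in[1/2,2]$.

\begin{lem}\label{time}
Let $x$ be a stationary solution, and let $X=\sum\psi_a\xi_a$ with $\sum\psi_a=0$ and $\sum|\psi_a|\le1$. Then
$$\P\Big(\sup_{0\le t\le\tau}|X(t)-X(0)|>s\Big)\le Ce^{-cs^2/\tau}.$$
\end{lem}

\begin{proof}
We use the decomposition of Lyons and Zheng \cite{LZ}. We have $X(t)-X(0)=Y(t)+\int_0^t\mathsf b$, where $\mathsf b$ is a function of the gaps and $Y$ is a Brownian motion of variance at most $2t/\beta$. The path reversed on $[0,\tau]$ satisfies the same identity, with some $\hat Y$ distributed as $Y$. Eliminating the drift gives $2(X(t)-X(0))=Y(t)-\hat Y(\tau)+\hat Y(\tau-t)$.
\end{proof}

\section{Comparison of gaps}\label{sec3}

\begin{theo}\label{th1}
Let $2\le N\le M$ and $d_i=\min(i,N+1-i)$. There is a coupling of $x\sim P_M$ and $y\sim P_N$ such that
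$$\left\|\log\frac{g_i^x}{g_i^y}\right\|_2\le C\,\frac{\sqrt{\log(2+d_i)}}{d_i}\qquad\text{for }1\le i\le N.$$
\end{theo}

\subsection{Local ordering of the gaps}

\begin{pro}\label{order}
There are constants $A$ and $d_0$ with the following property. Let $d\ge d_0$ be an integer and $\ep=A\sqrt{\log d}/d$. Let $x,y$ be stationary solutions of \eqref{DBM}, with periods at least $d$ and spacings $\lambda_x,\lambda_y\in[1-\ep,1+\ep]$ such that $\lambda_y-\lambda_x=\ep$. Assume that their Brownian motions agree at the indices $|a-i|\le d+1$. Then for every $t\ge d$,
$$\P\big(g_i^y(t)<g_i^x(t)-d^{-5}\big)\le d^{-4}.$$
\end{pro}

The differences of the gaps evolve like a signed mass carried by a jump process, in which positive and negative mass annihilate. We first show that the negative mass is $O(\sqrt{\log d})$. We then show that the positive drift of size $\ep$ removes what is left. The second iteration is in the spirit of De Giorgi's method.

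\begin{proof}
No constant below depends on $A$, and $d$ is taken large in terms of $A$. In particular $\ep\le d^{-9/10}$. We shift labels and time so that $i=0$, $t=0$, and we work on the time interval $[-d,0]$. Set
$$\delta_k=g_k^y-g_k^x,\qquad \mu_k=(\delta_k)_-,\qquad \nu_k=(\delta_k)_+,\qquad w_k=g_k^x+g_k^y,$$
and $h=\lfloor d^{1/10}\rfloor$, $K=C_0\sqrt{\log d}$, $I_r(z)=\{k\in\mz:|k-z|\le r\}$.

Call $(z,r)$ \emph{admissible} if $z\in\mz$, $r=2^{-j}d\ge d^{9/10}$ for some integer $j$, and $I_{8r}(z)\subset[-d,d]$. To such a pair we attach the cutoff $\zeta$ that equals $1$ on $[z-4r,z+4r]$, vanishes outside $[z-8r,z+8r]$, and is affine in between.

\medskip\noindent{\it Step 1: the good event.}
For $C_0$ large, the following hold with probability at least $1-d^{-4}$, for both $x$ and $y$ and at all times.
\begin{enumerate}
\item[(G1)] $|\xi_b-\xi_a|\le(d+|b-a|)^{1/20}$ for $|a|\le d+1$ and $b\in\mz$.
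\item[(G2)] $|\sum\phi_i(g_i-\lambda)|\le K$ for the following two families of sequences. The first consists of the tents $\phi_i=(1-|i-j|/\ell)_+$, with integers $|j|\le d$ and $d^{4/5}\le\ell\le d$. The second consists of the kernels $\phi_i=r^2(1-\zeta_i)/(i-k)^2$, with $(z,r)$ admissible and $k\in I_{3r}(z)$.
\item[(G3)] Cut the indices in $[-d,d]$ into blocks of length $h$, ignoring a remainder, and cut time into intervals of length $1/h$. For each block and each interval, the block contains an index $k$, which we fix and call a \emph{node}, such that $g_k^x,g_k^y\ge\eta$ throughout the interval.
\end{enumerate}
Indeed, apply parts (ii), (iii) and (iv) of Lemma \ref{static} respectively at the times in $\mz/h$. Use Lemma \ref{time} between these times, and take a union bound. In (G2) there are $O(d^3)$ sequences, and each satisfies the hypothesis of (iii) up to a bounded factor, at a scale at least $d^{4/5}$. The rest of the proof is deterministic.

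\medskip\noindent{\it Step 2: the equation for $\delta$.}
Let $\Delta=y-x$ and $\omega_{ab}=1/(x_{ab}y_{ab})$. For $|a|\le d+1$ the noise cancels, and $\dot\Delta_a=\sum_b\omega_{ab}(\Delta_b-\Delta_a)$. Taking differences, for $|k|\le d$ and almost every time,
$$\dot\delta_k=\sum_iQ_{ik}\delta_i,\qquad
Q_{ik}=\begin{cases}
\sum_{b>i}(\omega_{k+1,b}-\omega_{kb})&\text{if }i>k,\\
\sum_{b\le i}(\omega_{kb}-\omega_{k+1,b})&\text{if }i<k,\\
-\sum_{b>k}\omega_{kb}-\sum_{b\le k}\omega_{k+1,b}&\text{if }i=k.
\end{cases}$$
These series converge absolutely, and $Q_{ik}\ge0$ for $i\ne k$. If $\chi$ has finite support and $\psi_a=\chi_a-\chi_{a-1}$, then
\begin{equation}\label{Qchi}
\sum_kQ_{ik}\chi_k=\sum_{a\le i<b}\omega_{ab}(\psi_b-\psi_a),
\end{equation}
as one checks when $\chi$ is the indicator of a point.

For $b>k+1$ we have
$$\omega_{k+1,b}-\omega_{kb}=\frac{g_k^x\,y_{kb}+g_k^y\,x_{k+1,b}}{x_{kb}\,x_{k+1,b}\,y_{kb}\,y_{k+1,b}},$$
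and symmetrically for $b<k$. Put $e_m=\ep+(d+m)^{1/20}/m$, which is $O(d^{-1/20})$ for $m\ge h$. By (G1), for $|k|\le d$ and $m=|b-k|\ge h$,
\begin{equation}\label{om}
\omega_{kb}\le\frac C{m^2},\qquad |\omega_{k+1,b}-\omega_{kb}|=\frac{w_k}{m^3}\big(1+O(e_m)\big).
\end{equation}
Consequently, for $\ell\ge h$,
\begin{equation}\label{Qb}
Q_{ik}\ge\frac{cw_k}{\ell^2}\ \text{ if }0<|i-k|\le2\ell,\qquad Q_{ik}\le\frac{Cw_k}{(i-k)^2}\ \text{ if }|i-k|\ge h.
\end{equation}
Also by (G1), the average of $w_k$ over $h$ or more consecutive indices of $[-d,d]$ is $2+o(1)$.

For admissible $(z,r)$ and $k\in I_{3r}(z)$, let $S_k=\sum_iQ_{ik}(1-\zeta_i)\delta_i$ be the contribution of distant gaps. We claim that
\begin{equation}\label{far}
S_k\ge w_k\Big(\frac{c\ep}r-\frac{CK}{r^2}\Big).
\end{equation}
Write $S_k=\sum_b|\omega_{k+1,b}-\omega_{kb}|\,D_b$, where $D_b$ is the sum of $(1-\zeta_i)\delta_i$ over $k<i<b$ or over $b\le i<k$. Then $D_b=0$ for $m=|b-k|<r$. By Abel summation and (G1), $|D_b|\le Cme_m$. Insert \eqref{om}, and replace $m^{-3}$ by the corresponding increment of $1/(2m^2)$, at a relative cost $O(1/m)$. This gives
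$$S_k=\frac{w_k}2\sum_i\frac{(1-\zeta_i)\delta_i}{(i-k)^2}+O\Big(w_k\sum_{m\ge r}\frac{e_m^2}{m^2}\Big).$$
The error is $O(w_k/r^2)$. Applying (G2) to the main term proves \eqref{far}.

\medskip\noindent{\it Step 3: decay of the negative mass over one scale.}
Set $\theta=2^{-200}$ and
$$\cM_r(z,t)=\sup_{t-r\le s\le t}\ \sum_{k\in I_r(z)}\mu_k(s).$$
Let $(z,r)$ be admissible, let $8r-d\le t\le0$, and let $\ell=\lfloor r/\Lambda\rfloor$ for a large constant $\Lambda$. The tents $\phi^J$ with supports $J=\{|i-j|<\ell\}$, $j\in\ell\mz$, form a partition of unity. Put $\mu_J=\sum\phi^J_i\mu_i$ and $\nu_J=\sum\phi^J_i\nu_i$.

Suppose that, for some $\sigma\in\mr$ and $K'\ge0$, we have throughout $[t-8r,t]$
\begin{equation}\label{hyp}
S_k\ge\sigma w_k\ \text{ for }k\in I_{3r}(z),\qquad \mu_J\le\nu_J+\ell^2\sigma_++K'\ \text{ for }J\subset I_{3r}(z).
\end{equation}
We show that, for a suitable $\Lambda$,
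\begin{equation}\label{step}
\cM_r(z,t)\le\theta\,\cM_{8r}(z,t)+C(K'+r^2\sigma_-).
\end{equation}

Fix a smooth $f$ with $\mathbf 1_{[-3/2,3/2]}\le f\le\mathbf 1_{[-2,2]}$. On each time interval of (G3), let $\chi$ be the piecewise affine interpolation of $f((\cdot-z)/r)$ at the nodes. Then $\chi=1$ on $I_r(z)$, $\chi=0$ outside $I_{2r+2h}(z)$, and
$$\Big|\chi_k-f\Big(\frac{k-z}r\Big)\Big|\le\frac{Ch^2}{r^2},\qquad|\psi_a|\le\frac Cr,\qquad|\psi_b-\psi_a|\le\frac{C(|b-a|+h)}{r^2}.$$
The nodes keep small gaps out of \eqref{Qchi}. If $a<b$ and $\psi_a\ne\psi_b$, then $[a,b)$ contains a node, so $\omega_{ab}\le\eta^{-2}$. Hence the pairs with $b-a\le h$ contribute at most $Ch^3/r^2\le C/r$. By \eqref{om}, the pairs with $h<b-a\le r$ contribute at most $C/r$. Those with $b-a>r$ contribute at most $C\sum_a|\psi_a|/r\le C/r$. Thus
\begin{equation}\label{Qchi2}
\Big|\sum_kQ_{ik}\chi_k\Big|\le\frac Cr\qquad\text{for all }i.
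\end{equation}

Let $F=\sum\chi_k\mu_k$, $\cN=\{k:\delta_k<0\}$ and $\overline\cM=\cM_{8r}(z,t)$. On each time interval $F$ is absolutely continuous, and almost everywhere
$$\dot F=-\sum_{k\in\cN}\chi_k\Big(S_k+\sum_iQ_{ik}\zeta_i(\nu_i-\mu_i)\Big).$$
In the terms containing $\mu_i$, complete the sum over $k\in\cN$ to a sum over all $k$ and use \eqref{Qchi2}. With \eqref{hyp} this yields $\dot F\le C\overline\cM/r+Cr\sigma_--\mathcal A$, where
$$\mathcal A=\sum_{i\in\cN,\,k\notin\cN}\zeta_i\mu_iQ_{ik}\chi_k+\sum_{k\in\cN}\chi_k\Big(\sigma_+w_k+\sum_{i\notin\cN}\zeta_i\nu_iQ_{ik}\Big).$$
All terms of $\mathcal A$ are nonnegative.

Let $J$ meet the support of $\chi$, so that $J\subset I_{3r}(z)$, and put $\chi_J=\min_J\chi$. One of the sums of $w_k$ over $J\setminus\cN$ and over $J\cap\cN$ is at least $\ell$. In the first case, by \eqref{Qb}, the terms of $\mathcal A$ with indices in $J$ add up to at least $c\chi_J\mu_J/\ell$. In the second case they add up to at least $c\chi_J(\nu_J+\ell^2\sigma_+)/\ell$. By \eqref{hyp}, both bounds are at least $c\chi_J(\mu_J-K')/\ell$.

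Each index lies in at most two sets $J$, there are $O(r/\ell)$ such sets, and $\sum_J\chi_J\mu_J\ge F-C\ell\,\overline\cM/r$. Therefore
$$\dot F\le-\frac c\ell F+C\Big(\frac{\overline\cM}r+\frac{rK'}{\ell^2}+r\sigma_-\Big).$$
When the nodes change, which happens once per time $1/h$, $F$ jumps by at most $Ch^2\overline\cM/r^2$. Integrating over a time $r$, we find on $[t-r,t]$
$$F\le\Big(e^{-cr/\ell}+\frac{C\ell}r+\frac{C\ell h^3}{r^2}\Big)\overline\cM+C\Big(\frac{rK'}\ell+r\ell\sigma_-\Big).$$
Since $h^3\le r$, this proves \eqref{step} for $\Lambda$ large.

\medskip\noindent{\it Step 4: the negative mass is $O(K)$.}
By \eqref{far} and (G2), \eqref{hyp} always holds with $\sigma=-CK/r^2$ and $K'=2K$. Let $R_j=2^{-j-1}d$. Let $m_j$ be the supremum of $\cM_{R_j}(z,t)$ over integers $|z|\le d-2R_j$ and times $2R_j-d\le t\le0$.

Cover $I_{R_j}(z)$ by at most $20$ intervals of radius $R_j/16$ centered in it, and apply \eqref{step} to each. We obtain
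$$m_j\le20\,\theta\,m_{j+1}+CK\qquad\text{as long as }R_j/16\ge d^{9/10}.$$
This can be iterated at least $\frac1{10}\log_2d-6$ times. Moreover $m_j\le Cd$, because $\mu_k\le w_k$. As $20\theta\le2^{-10}$, it follows that $\cM_{d/2}(0,0)=m_0\le C_1K$.

\medskip\noindent{\it Step 5: the negative mass is negligible.}
Let $r_j=8^{-j}d/2$. We prove by induction that
\begin{equation}\label{ind}
\cM_{r_j}(0,0)\le\theta^jC_1K\qquad\text{as long as }r_j\ge d^{9/10}.
\end{equation}
The case $j=0$ is Step 4. Assume \eqref{ind} up to $j$, and consider $(z,r)=(0,r_{j+1})$.

Let $\zeta^*$ and $S^*$ be attached to $(0,r_1)$. The difference $\zeta^*-\zeta$ takes values in $[0,1]$ and is supported in $\{4r<|i|\le r_0\}$. Split this set into the annuli $r_{l+1}<|i|\le r_l$ with $l\le j$. By \eqref{Qb} and \eqref{far}, for $k\in I_{3r}(0)$ and times in $[-r_j,0]$,
$$S_k\ge S_k^*-Cw_k\sum_{l\le j}\frac{\theta^lC_1K}{r_l^2}\ge w_k\Big(\frac{c\ep}d-\frac{CK}{d^2}\Big).$$
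Now $\ep d=AK/C_0$. For $A$ large, the first half of \eqref{hyp} therefore holds with $\sigma=c\ep/(2d)$. Increasing $A$ once more, independently of $j$, we also have
$$\ell^2\sigma\ge c\,64^{-j}\ep d\ge\theta^jC_1K\ge\mu_J .$$
So the second half holds with $K'=0$, and \eqref{step} gives \eqref{ind} for $j+1$.

Taking $j\ge\frac1{30}\log_2d-2$ in \eqref{ind}, we conclude that $\mu_0(0)\le Cd^{-20/3}K\le d^{-5}$.
\end{proof}

\subsection{Two dilations of the same ensemble}

\begin{lem}\label{dil}
Let $0<\ep\le1/2$ and $y(0)\sim P_N$, with $y_0(0)=0$. Let $y^\pm$ solve \eqref{DBM} with the same Brownian motions, starting from $(1\pm\ep)y(0)$. Then for every $i$,
$$\limsup_{T\to\infty}\frac1T\int_N^{N+T}\E\log^2\frac{g_i^+(t)}{g_i^-(t)}\,dt\le C\ep^2.$$
\end{lem}

\begin{proof}
The sequence $f=\xi^+-\xi^-$ is periodic, its oscillation is $O(N)$, and its sum over a period is conserved. So $\sum_{a=1}^Nf_a^2$ is bounded in time by a deterministic constant. With $\rho^\pm=y^\pm_{a,a+k}$, equation \eqref{DBM} gives
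$$-\frac12\frac d{dt}\sum_{a=1}^Nf_a^2=\sum_{k\ge1}\sum_{a=1}^N(\rho^+-\rho^--2\ep k)\Big(\frac1{\rho^-}-\frac1{\rho^+}\Big).$$
For fixed $N$ and large $k$ the inner sum is deterministically $O(k^{-2})$, since $\sum_a(f_{a+k}-f_a)=0$. We may thus take expectations term by term.

Let $s_k$ denote $s_{0k}$ under $P_N$. By cyclic symmetry and stationarity of each marginal, the summand has expectation
$$T_k=\E\frac{(\rho^+-\rho^-)^2}{\rho^+\rho^-}-\frac{4\ep^2}{1-\ep^2}\,\E s_k^{-1},$$
independent of $a$. The time average of $\sum_kT_k$ tends to $0$.

By two applications of Cauchy--Schwarz, the first term of $T_k$ is at least
$$\frac{(2\ep k)^2}{\E\rho^+\rho^-}\ge\frac{4\ep^2}{(1-\ep^2)\,\E s_k^2}.$$
We have $\E s_k^2-1=\E(s_k-1)^2$ and $\E s_k^{-1}-1=\E[(s_k-1)^2/s_k]$. Both are $O(k^{-2}\log(2+k))$, by \eqref{sk}, Lemma \ref{static}(i) and H\"older's inequality. Hence $\sum_{k\ge2}T_k\ge-C\ep^2$, and the time average of $T_1$ is at most $C\ep^2+o(1)$. We conclude with the inequality $\log^2(a/b)\le(a-b)^2/(ab)$.
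\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $x$ and $y$ be stationary solutions with spacing $1$ and periods $M$ and $N$. Drive $x$ by $B_1,\dots,B_M$ and $y$ by $B_1,\dots,B_N$. Observe both at an independent time, uniform on $[N,N+T]$. The marginal laws are $P_M$ and $P_N$. By Lemma \ref{static}(i), $L_i=\log(g_i^x/g_i^y)$ has bounded moments of all orders. This settles the indices with $d_i$ bounded.

For the other indices take $d=d_i-2$ and $\ep=A\sqrt{\log d}/d$. Let $y^\pm$ be as in Lemma \ref{dil}, driven by $B_1,\dots,B_N$. Apply Proposition \ref{order} to the pairs $(y^-,x)$, $(x,y^+)$, $(y^-,y)$ and $(y,y^+)$. Outside an event of probability $Cd^{-4}$,
$$g_i^x,\ g_i^y\in[g_i^--d^{-5},\,g_i^++d^{-5}]\qquad\text{and}\qquad g_i^\pm\ge2d^{-4},$$
where the last bound uses $\E(1/g_i^\pm)\le C$. Then $|L_i|\le|\log(g_i^+/g_i^-)|+C/d$. The exceptional event contributes at most $C\|L_i\|_4/d$ to $\|L_i\|_2$. It remains to take $T$ so large that Lemma \ref{dil} applies to each of the finitely many indices.
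\end{proof}

\section{Comparison of energies}\label{sec4}

\begin{theo}\label{th2}
For the $\beta$-sine process, for $1\le q<2$ and $p<\infty$,
$$\Was_q(N\Wc,H_N)\le C_q\log^2N,\qquad\|N\Wc-\E H_N\|_p\le C_p\sqrt N.$$
\end{theo}

We compare both energies with that of an open chain,
$$\cE_n(x)=2\sum_{1\le a<b\le n}\Phi\Big(\frac{x_{ab}}{b-a}\Big).$$

\subsection{The open chain}

\begin{pro}\label{chain}
In the coupling of Theorem \ref{th1}, $\|\cE_N(x)-\cE_N(y)\|_q\le C_q\log^2N$ for $1\le q<2$.
\end{pro}

\begin{proof}
Let $L_i=\log(g^x_i/g^y_i)$ and $\ep_i=\sqrt{\log(2+d_i)}/d_i$. Write $\Phi(s)=\frac12(s-1)^2+\Phi_3(s)$, so that $s\Phi_3'(s)=-(s-1)^2$. By the log-sum inequality,
$$|\Phi_3(s^x_{ab})-\Phi_3(s^y_{ab})|\le\big((s^x_{ab}-1)^2+(s^y_{ab}-1)^2\big)\sum_{a\le i<b}\Big(\frac{g_i^x}{x_{ab}}+\frac{g_i^y}{y_{ab}}\Big)|L_i|.$$
With $k=b-a$ we have $g_i/x_{ab}\le2g_i/k+\mathbf 1_{s_{ab}<1/2}$, so $\|g_i/x_{ab}\|_p\le C_p/k$. By H\"older's inequality and \eqref{sk}, the right side above has $L^q$ norm at most $Ck^{-3}\log(2+k)\sum_{a\le i<b}\ep_i$. Each $i$ occurs for at most $k$ pairs at distance $k$. The total contribution of $\Phi_3$ is thus at most $C\sum\ep_i\le C\log^{3/2}N$.

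The quadratic part contributes exactly
$$\sum_{i=1}^{N-1}(g_i^x-g_i^y)\big(\Theta_i(x)+\Theta_i(y)\big),\qquad\Theta_i=\sum_{1\le a\le i<b\le N}\frac{\xi_b-\xi_a}{(b-a)^2}.$$
The variable $\Theta_i$ is centered. By \eqref{BLp} with $c_{ab}=(b-a)^{-2}$,
$$\|\Theta_i\|_p^2\le C_p\sum_{1\le a\le i<b\le N}(b-a)^{-2}\le C_p\log(2+d_i).$$
Since $|g_i^x-g_i^y|\le(g_i^x+g_i^y)|L_i|$, this part has $L^q$ norm at most $C\sum_i\log(2+d_i)/d_i\le C\log^2N$.
\end{proof}

\subsection{Closing the chain}

\begin{lem}\label{close}
Let $x$ have period $n\in[N/2,2N]$ and spacing $N/n$. For $1\le a\le n$, put $t_a=|x_{1a}-(a-1)|+|n-N|$ and $\rho_a=\min(a,n+1-a)$. Then
$$|H(x)-\cE_n(x)|\le C\sum_{a=1}^n\left(\frac{t_a^2}{\rho_a}+\Big(1+\log_+\frac1{g_n}\Big)\frac{t_a^4}{\rho_a^2}+\frac{|n-N|\log N}N\,t_a\right).$$
\end{lem}

\begin{proof}
Note that $|\xi_a-\xi_1|\le t_a$. Consider in \eqref{H} a pair with $a\le n<b$. Let $k=b-a$, and let $b'\in[1,n]$ be congruent to $b$ modulo $n$. Then $|s_{ab}-1|\le C(t_a+t_{b'})/k$ and $s_{ab}\ge g_n/(2k)$. For given $a$, each value of $k$ occurs at most once and $k\ge\rho_a$. The same is true for given $b'$. Summing \eqref{Phi} over these pairs gives the first two terms.

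For $b\le n$, put $s=x_{ab}/k$ and use
$$\Phi(sn/N)-\Phi(s)=\Phi(n/N)+(s-1)\frac{n-N}N.$$
Since $\Phi(n/N)\le C(n-N)^2/N^2$ and $|s-1|\le(t_a+t_b)/k$, these pairs give the third term.
\end{proof}

Under $P_N$ we have $\|t_a\|_p\le C_p\sqrt{\log N}$, and therefore
\begin{equation}\label{circ}
\|H-\cE_N\|_p\le C_p\log^2N.
\end{equation}

\subsection{The window}

Two points remain: the window contains a random number of particles, and its law involves $P_M^*$ in place of $P_M$. Let $M\ge N$. By Cauchy--Schwarz, moment bounds of all orders pass from $P_M$ to $P_M^*$.

We will use the following observation. Suppose that $\|D\|_p\le C_p\sqrt{\log N}$ and $\|Y_j\|_p\le C_p$, for all $p$ and $j$. Then, with no independence assumption,
\begin{equation}\label{rand}
\Big\|\sum_{|j|\le|D|}|Y_j|\Big\|_p\le\sum_j\|Y_j\|_{2p}\,\P(|D|\ge|j|)^{1/2p}\le C_p\sqrt{\log N}.
\end{equation}
By \eqref{sk}, this applies to the local energies $Y_b=\sum_{a\ne b}\Phi(s_{ab})$. Also by \eqref{sk}, $\|\cE_N\|_p\le C_pN$.

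\begin{lem}\label{window}
Let the gaps of $x$ have law $P_M^*$, with $x_0=-Ug_0$. Then $\|N\Wc(x)-\cE_N(x)\|_p\le C_p\log^2N$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the points in $[0,N]$, and let $D=n-N$. If $D\ge j$, then $\xi_{N+j}-\xi_1\le1-j$. If $D<-j$, then $\xi_{N-j}-\xi_0>j$. So Lemma \ref{static}(ii) gives $\|D\|_p\le C_p\sqrt{\log N}$.

The distance modulo $N$ between two of the $n$ points is at least $\min(x_1,g_1,\dots,g_{n-1})$, and $x_1=(1-U)g_0$. Hence every $L^p$ norm of $N\Wc$ is bounded by a fixed power of $N$. The event $n\notin[N/2,2N]$ has probability at most $C_pN^{-p}$, so it may be discarded.

Let $\hat x$ be the configuration of period $n$ and spacing $N/n$ that extends $x_1,\dots,x_n$. Then
$$N\Wc=H(\hat x)+N\log N-n\log n=H(\hat x)+O(|D|\log N).$$
Apply Lemma \ref{close} to $\hat x$. Its $n$-th gap is at least $x_1$. For $a\le2N$, both $t_a$ and $t_{n+1-a}$, taken to be $0$ if $a>n$, have $L^p$ norm at most $C_p\sqrt{\log N}$. For the latter, compare $\xi_{n+1-a}$ with $\xi_{N+1-a}$ using \eqref{rand}. Since $1/\rho_a\le1/a+1/(n+1-a)$, we obtain $\|H(\hat x)-\cE_n(x)\|_p\le C_p\log^2N$. Finally $\|\cE_n-\cE_N\|_p\le C_p\sqrt{\log N}$ by \eqref{rand}.
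\end{proof}

\begin{lem}\label{palm}
The laws of $\cE_N$ under $P_M$ and under $P_M^*$ are at $\Was_2$ distance at most $C\sqrt{\log N}$.
\end{lem}

\begin{proof}
Let $x\sim P_M$ with $x_0=0$, and let $R=N^{10}$. Take independent $J$ and $U$, uniform on $\{0,\dots,R-1\}$ and on $[0,1]$. Set $T=x_{-J}+J+U$, and define $D$ by $x_D\le T<x_{D+1}$. By Lemma \ref{static}(ii), first $T$ and then $D$ have $L^p$ norms at most $C_p\sqrt{\log N}$. So the relabeled configuration $x'_a=x_{a+D}$ satisfies $\|\cE_N(x')-\cE_N(x)\|_p\le C_p\sqrt{\log N}$, by \eqref{rand}.

Let $x^{(t)}$ denote $x$ relabeled so that the gap containing $t$ has label $0$. Seen from $x_{-J}$, the configuration still has law $P_M$, and $T$ is an independent uniform point of $[0,R]$. So for any function $0\le f\le1$ of the gaps,
$$\E f(x')=\frac1R\,\E\int_0^Rf(x^{(t)})\,dt.$$
Replacing the upper limit by $x_R$ turns the right side into the expectation of $f$ under $P_M^*$, and changes it by at most $\E|x_R-R|/R\le CN^{-9}$. Thus the law of the gaps of $x'$ is within $CN^{-9}$ of $P_M^*$ in total variation. Since $\|\cE_N\|_4\le CN$ under both laws, the corresponding $\Was_2$ error is at most $CN^{1-9/4}$.
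\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
First let $\Wc$ be computed on the circular ensemble of size $M\ge N$. The first bound follows from Lemmas \ref{window} and \ref{palm}, Proposition \ref{chain} and \eqref{circ}.

For the second, apply \eqref{BLp} to $\cE_N$ under $P_M$. Here $c_{ab}=2(s_{ab}-1)/x_{ab}$, so $\Sigma^2=4\sum(s_{ab}-1)^2$. By \eqref{sk}, $\|\cE_N-\E\cE_N\|_p\le C_p\sqrt N$. Also $|\E\cE_N-\E H_N|\le C\log^2N$, by Proposition \ref{chain} and \eqref{circ}. Pass to $P_M^*$ and use Lemma \ref{window}.

Now let $M\to\infty$. The functional $\Wc$ is vaguely continuous at every simple configuration having no point at $0$ or $N$. It therefore converges in law to its value on the $\beta$-sine process. Both bounds are preserved, by lower semicontinuity.
\end{proof}

\section{Expectation of $\Wc$}\label{sec5}

\subsection{The circular ensemble}

The following is a standard consequence of Dyson's partition function.

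\begin{lem}\label{beta}
The variable $H_N$ is distributed as a sum of $N-1$ independent variables with uniformly bounded moments of all orders. Moreover $\E H_N=Nu(\beta)+O(1)$ and $\V(H_N)=Nv(\beta)+O(1)$, with $v(\beta)>0$.
\end{lem}

\begin{proof}
Put $b=\beta/2$. The partition function of the circular ensemble is $\Gamma(1+Nb)/\Gamma(1+b)^N$; see \cite[Section 4.7]{Fo}. By Gauss's multiplication formula, $\Gamma(1+Nb)$ is $N^{Nb}\prod_{k=1}^N\Gamma(b+k/N)$ times a factor independent of $b$. Hence, for $s\ge0$,
$$\E e^{-sH_N}=\prod_{k=1}^{N-1}\frac{\Gamma(b+s+k/N)\,\Gamma(b+1)}{\Gamma(b+k/N)\,\Gamma(b+s+1)}.$$
The $k$-th factor is the Laplace transform of minus the logarithm of a $\mathrm{Beta}(b+k/N,1-k/N)$ variable. This is stochastically dominated by an exponential variable of rate $b$. Its mean is $\Psi(b+1)-\Psi(b+k/N)$ and its variance is $\Psi'(b+k/N)-\Psi'(b+1)$. Compare the sums over $k$ with integrals, using $\int_b^{b+1}\Psi=\log b$ and $\int_b^{b+1}\Psi'=1/b$. Positivity of $v$ holds because $\Psi'$ is strictly decreasing.
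\end{proof}

\subsection{The sine processes}

\begin{theo}\label{th3}
For the $\beta$-sine process with any $\beta>0$,
$$\E\Wc=u(\beta)+\frac{\log^2N}{\pi^2\beta N}+O\Big(\frac{\log N}N\Big).$$
\end{theo}

\begin{proof}
Let $V(L)$ be the variance of the number of points in $[0,L]$. Feng, Tian and Wei \cite[Corollary 1.3]{FTW} proved that
\begin{equation}\label{ftw}
V(L)=\kappa\log(2+L)+O(1),\qquad\kappa=\frac2{\pi^2\beta}.
\end{equation}
Let $\varrho(dt)$ be the pair correlation measure on $(0,\infty)$. Then $V(L)=L+2\int_0^L(L-t)(\varrho(dt)-dt)$. The right derivative thus satisfies $V'(0)=1$ and $dV'=2(\varrho-dt)$. As $V'(L)+2L$ is nondecreasing, \eqref{ftw} shows that $V'$ is bounded.

Put $f(t)=-(N-t)\log(2\sin(\pi t/N))$. Its integral over $[0,N]$ vanishes, so
$$N\,\E\Wc=N\log N+\int_0^Nf\,dV'.$$
This is finite by Theorem \ref{th2}. In particular $\int_0^1|\log t|\,d\varrho<\infty$. Below, $c_1,\dots,c_4$ are real numbers independent of $N$. Expanding $f$ on $(0,1]$ gives
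$$\int_0^1f\,dV'=(V'(1)-1)N\log N+c_1N+O(\log N).$$

Let $\widetilde V=V-V(N)$. On $[1,N]$ we have $\widetilde V(t)=-\kappa\log(N/t)+O(1)$ and $\widetilde V(t)=O(N-t)$. Two integrations by parts give
$$\int_1^Nf\,dV'=-f(1)V'(1)+f'(1)\widetilde V(1)+\int_1^Nf''\,\widetilde V\,dt.$$
Here $f(1)=N\log(N/2\pi)+O(\log N)$, $f'(1)=-N-\log N+O(1)$, and
$$f''(t)=\frac N{t^2}+\frac1t-\frac1{N-t}+O\Big(\frac1N\Big).$$
It follows that
\begin{align*}
f'(1)\widetilde V(1)&=NV(N)+c_2N+\kappa\log^2N+O(\log N),\\
\int_1^N\frac N{t^2}\,\widetilde V\,dt&=-NV(N)+c_3N+O(\log N),\\
\int_1^N\frac1t\,\widetilde V\,dt&=-\frac\kappa2\log^2N+O(\log N).
\end{align*}
The last two terms of $f''$ contribute $O(\log N)$. Adding up, all terms of order $N\log N$ cancel, and
$$N\,\E\Wc=c_4N+\frac\kappa2\log^2N+O(\log N).$$
Theorem \ref{th2} and Lemma \ref{beta} identify $c_4=u(\beta)$.
\end{proof}

For $\beta=1,2,4$, the values of $u(\beta)$ are the three constants computed in \cite{BS}.

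\section{Variance and central limit theorem}\label{sec6}

\begin{theo}\label{th4}
For the $\beta$-sine process with any $\beta>0$, the variable $Z_N=\sqrt{N/v(\beta)}\,(\Wc-u(\beta))$ converges in law, with all its moments, to a standard Gaussian $Z$. For every $\ep>0$,
$$N\,\V(\Wc)=v(\beta)+O(N^{-1/2+\ep}),$$
and for $1\le q<2$,
$$\frac{1-o(1)}{\pi^2\beta\sqrt{v(\beta)}}\,\frac{\log^2N}{\sqrt N}\le\Was_q(Z_N,Z)\le C_q\,\frac{\log^2N}{\sqrt N}.$$
\end{theo}

\begin{proof}
By a theorem of Rio \cite{Rio}, independent centered variables $X_k$ with $\sum\E X_k^2=1$ satisfy $\Was_2(\sum X_k,Z)\le C(\sum\E X_k^4)^{1/2}$. With Lemma \ref{beta} this gives
$$\Was_2\left(\frac{H_N-Nu(\beta)}{\sqrt{Nv(\beta)}},\,Z\right)\le\frac C{\sqrt N}.$$
The upper bound on $\Was_q(Z_N,Z)$ now follows from Theorem \ref{th2}. The lower bound follows from $\Was_q(Z_N,Z)\ge|\E Z_N|$ and Theorem \ref{th3}. By Theorem \ref{th2}, $Z_N$ is bounded in every $L^p$, so its moments converge.

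Finally, take a coupling in which $X=N\Wc-H_N$ satisfies $\|X\|_q\le C_q\log^2N$. By Theorem \ref{th2} and Lemma \ref{beta}, we also have $\|X\|_4\le C\sqrt N$. Interpolating, with $q$ close to $2$, yields $\|X\|_2\le C_\ep N^\ep$. The standard deviations of $N\Wc$ and $H_N$ thus differ by $O(N^\ep)$, and Lemma \ref{beta} completes the proof.
\end{proof}

\begin{remark}\rm
The last argument gives $\Was_2(Z_N,Z)=O(N^{-1/2+\ep})$. Markov's inequality gives
$$\sup_s|\P(Z_N\le s)-\P(Z\le s)|\le C\,\Was_q(Z_N,Z)^{q/(q+1)},$$
hence a rate $O(N^{-1/3+\ep})$ for distribution functions. We do not claim that these two rates are sharp.
\end{remark}

\end{document}
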